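\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{claim}[thm]{Claim}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{define}[thm]{Definition}

\def\F{{\mathbb{F}}}
\def\K{{\mathbb{K}}}
\def\Z{{\mathbb{Z}}}
\def\cR{{\mathcal{R}}}
\def\rank{\textsf{rank}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Matrix Rigidity and Newton's Difference Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dvir and Edelman showed that, for a fixed finite field $\F_q$ and any function $f:\F_q^n\to\F_q$, the matrix $M(x,y)=f(x+y)$ is not rigid in the sense of Valiant. Their proof approximates $f$ by a polynomial and then applies the Croot-Lev-Pach lemma.

This note gives a simpler proof that needs neither step. The binomial theorem writes $f(x+y)$ as an explicit double sum. The terms in which some index has atypical weight form a matrix of low rank, and the other terms form a sparse matrix. With a small change, the same proof works for functions from $\Z_d^m$ to an arbitrary field.
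\end{abstract}

\section{Introduction}

A matrix is rigid if there is no way to write it as a sparse matrix plus a matrix of low rank. The following quantity measures this.

\begin{define}[Matrix rigidity]
For a matrix $M$ over a field $\F$, let $\cR_M^\F(r)$ be the least number of nonzero entries in a matrix $S$ over $\F$ with $\rank(M-S)\le r$.
\end{define}

The definition is due to Valiant \cite{Val77}. He proved that $N\times N$ matrices computed by linear circuits of size $O(N)$ and depth $O(\log N)$ satisfy $\cR_M^\F(O(N/\log\log N))=O(N^{1+\eps})$ for every $\eps>0$. A lower bound on rigidity in this range would therefore be a circuit lower bound. Several natural candidates have turned out not to be rigid enough, starting with the Walsh-Hadamard matrix in the work of Alman and Williams \cite{AW17}. Our subject is the next result in this line.

\begin{thm}[Dvir and Edelman \cite{DE19}]\label{thm-main}
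For every finite field $\F_q$ and every $\eps>0$ there is an $\eps'>0$ such that the following holds for all sufficiently large $n$. If $f:\F_q^n\to\F_q$ is any function, $N=q^n$, and $M$ is the $N\times N$ matrix with entries $M_{x,y}=f(x+y)$, then
$$\cR_M^{\F_q}(N^{1-\eps'})\le N^{1+\eps}.$$
\end{thm}

The proof in \cite{DE19} is the simplest earlier one that we know of. It works in the monomial basis for functions on $\F_q^n$ and has two algebraic steps. First, a dimension argument produces a polynomial $P$, of degree somewhat below the maximum, that agrees with $f$ at most points. Second, the lemma of Croot, Lev and Pach \cite{CLP17} bounds the rank of $P(x+y)$. Each step comes with a counting estimate. We keep two such estimates, but replace all of the algebra by one application of the binomial theorem. The sparse matrix is then given by a formula, and the only fact needed about rank is that it is subadditive and does not grow under multiplication.

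Later work has dealt with other families. Dvir and Liu \cite{DL20} treated the matrices $f(x+y)$ for all finite abelian groups, over the complex numbers and over finite fields whose characteristic does not divide the order of the group. This last condition excludes Theorem~\ref{thm-main}. Alman \cite{Alm21} treated Kronecker products of small matrices and the matrices $f(x\wedge y)$, over any field, and Kivva \cite{Kiv21} simplified and strengthened the result on Kronecker products.

Our proof depends very little on the field. In Section~\ref{sec-general}, which is not needed for Theorem~\ref{thm-main}, we extend it to the group $\Z_d^m$ over any field. This includes the rational and complex valued functions asked about in \cite{DE19} (the complex case was settled in \cite{DL20}). It also includes $\Z_{p^2}^m$ in characteristic $p$, a case left open in \cite{DL20}.

\subsection{Newton's difference formula}

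Write $\Delta g(z)=g(z+1)-g(z)$. Newton's formula says that $g(x)=\sum_a\binom{x}{a}\Delta^a g(0)$. We use it in several variables, once for $x$ and once for $y$:
\begin{equation}\label{eq-newton}
f(x+y)=\sum_{a,b}\binom{x}{a}\binom{y}{b}\,\Delta^{a+b}f(0).
\end{equation}
The idea is easiest to see for $q=2$, where $x,y,a,b$ are subsets of $\{1,\ldots,n\}$. A term can be nonzero only if $a\subseteq x$, $b\subseteq y$, and $a$ is disjoint from $b$. Few sets have size far from $n/2$, so the terms involving such a set add up to a matrix of low rank. In any other nonzero term, $a$ is nearly $x$, $b$ is nearly the complement of $a$, and $y$ is nearly $b$. Thus $y$ is nearly the complement of $x$, and these terms add up to a sparse matrix.

The ingredients have been used before. Removing rows and columns of atypical weight goes back to \cite{AW17}. The plan of factoring a matrix and making each factor sparse in this way is that of Alman \cite{Alm21} and Kivva \cite{Kiv21}, and it rests on the observation of \cite{DL20} that non-rigidity passes to products. The identity $\Delta^p=0$ in characteristic $p$ is the basis of the group ring arguments of Olson \cite{Ols69} and Petrov \cite{Pet16}. Triangular expansions in binomial coefficients were used by Blasiak et al.\ \cite{BCC17} to bound slice rank, and collecting the terms with a small $a$ or $b$ into a few rank one matrices is also the idea behind the lemma of \cite{CLP17}. What we add is the observation that \eqref{eq-newton} already displays both the sparse part and the low rank part of $M$, for an arbitrary $f$.

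\section{Proof of Theorem~\ref{thm-main}}\label{sec-proof}

Let $p$ be the characteristic of $\F_q$. As an additive group, $\F_q^n$ is $\Z_p^m$, where $p^m=N$. We represent its elements by the integer vectors in $X=\{0,\ldots,p-1\}^m$, and all matrices have rows and columns indexed by $X$. Arguments of functions on the group are read modulo $p$; all other sums of vectors are taken in $\Z^m$. We write $a\le x$ if $a_i\le x_i$ for all $i$, call $|x|=\sum_i x_i$ the \emph{weight} of $x$, and set $\tau=(p-1,\ldots,p-1)$.

We first read \eqref{eq-newton} as a factorization.

\begin{lem}\label{lem-factor}
There are matrices $A,B,C$ with $M=ABC$ such that
$$A_{x,a}=0 \text{ unless } a\le x,\qquad B_{a,b}=0 \text{ unless } a+b\le\tau,\qquad C_{b,y}=0 \text{ unless } b\le y.$$
\end{lem}
\begin{proof}
Let $T_i$ be the shift $(T_ig)(z)=g(z+e_i)$ on functions $g:\Z_p^m\to\F_q$, and let $\Delta_i=T_i-I$. These operators commute, and $\Delta_i^p=T_i^p-I=0$ because the characteristic is $p$. Write $T^x=\prod_iT_i^{x_i}$, $\Delta^a=\prod_i\Delta_i^{a_i}$ and $\binom{x}{a}=\prod_i\binom{x_i}{a_i}$. By the binomial theorem, $T^x=\sum_{a\le x}\binom{x}{a}\Delta^a$. Substituting this twice into $f(x+y)=(T^xT^yf)(0)$ gives \eqref{eq-newton}. So we can take $A_{x,a}=\binom{x}{a}$, $B_{a,b}=(\Delta^{a+b}f)(0)$ and $C_{b,y}=\binom{y}{b}$.
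\end{proof}

For $0<\delta<1$, call $x\in X$ \emph{typical} if its weight is within $\delta m$ of the average weight $|\tau|/2$. Let $r$ be the number of points of $X$ that are not typical, and let $s$ be the number of nonnegative vectors $u\in\Z^m$ with $|u|\le2\delta m$. Both numbers have standard bounds.

\begin{claim}\label{cla-count}
For every $\eps>0$ there are $\delta,\eps'>0$, depending only on $p$ and $\eps$, such that $s\le N^{\eps/3}$ and $r\le2N^{1-2\eps'}$.
\end{claim}
\begin{proof}
Summing over all nonnegative $u\in\Z^m$ gives $s\le\sum_u\delta^{|u|-2\delta m}=\bigl(\delta^{-2\delta}/(1-\delta)\bigr)^m$. The base tends to $1$ as $\delta\to0$, so we can fix a $\delta$ for which it is at most $p^{\eps/3}$.

Hoeffding's inequality \cite{Hoe63} states that a sum of $m$ independent random variables with values in $[0,p]$ deviates from its mean by $\delta m$ or more with probability at most $2e^{-2\delta^2m/p^2}$. Applied to the weight of a uniformly random $x\in X$, it gives the bound on $r$ with $\eps'=\delta^2/(p^2\ln p)$.
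\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Take $\delta$ and $\eps'$ from Claim~\ref{cla-count}. Let $\Pi$ be the diagonal matrix with $1$ at the typical points and $0$ elsewhere, and put
$$S=\Pi A\,\Pi B\,\Pi C\,\Pi .$$
In other words, $S$ keeps the terms of \eqref{eq-newton} in which $x,a,b,y$ are all typical.

We get from $M=ABC$ to $S$ by inserting $\Pi$ four times. Each insertion subtracts a matrix of the form $U(I-\Pi)V$, which has rank at most $r$. Hence $\rank(M-S)\le4r\le8N^{1-2\eps'}$, and this is at most $N^{1-\eps'}$ for large $n$.

If $S_{x,y}\ne0$, then $A_{x,a}B_{a,b}C_{b,y}\ne0$ for some $a,b$ with $x,a,b,y$ all typical. The three vectors
$$x-a,\qquad \tau-a-b,\qquad y-b$$
are nonnegative by Lemma~\ref{lem-factor}, and each has weight at most $2\delta m$ by typicality. Given $x$, they determine $a$, then $b$, then $y$. So each row of $S$ has at most $s^3\le N^\eps$ nonzero entries, and $S$ has at most $N^{1+\eps}$ in total.
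\end{proof}

\section{Other fields and groups}\label{sec-general}

The field, and the fact that $p$ is prime, mattered only in Lemma~\ref{lem-factor}. Newton interpolation at the roots of unity proves that lemma in general, over a small extension field.

\begin{thm}\label{thm-general}
For every integer $d\ge2$ and every $\eps>0$ there is an $\eps'>0$ such that the following holds for all sufficiently large $m$. If $\F$ is any field, $f:\Z_d^m\to\F$ is any function, $N=d^m$ and $M_{x,y}=f(x+y)$, then $\cR_M^\F(N^{1-\eps'})\le N^{1+\eps}$.
\end{thm}
\begin{proof}
We use the notation of Section~\ref{sec-proof} with $d$ in place of $p$. Factor $t^d-1=\prod_{j=1}^d(t-\lambda_j)$, possibly with repeated roots, over an extension $\K$ of $\F$ of degree at most $d!$. For $0\le k<d$, let $P_k(t)$ be the product of the first $k$ factors and $Q_k(t)$ the product of the last $k$. Both are monic of degree $k$, so for $0\le j<d$ we can write
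$$t^j=\sum_{k\le j}\alpha_{j,k}P_k(t)=\sum_{k\le j}\gamma_{j,k}Q_k(t).$$
Set $\alpha_{j,k}=\gamma_{j,k}=0$ for $k>j$. In $f(x+y)=(T^xT^yf)(0)$, expand each $T_i^{x_i}$ in the first way and each $T_i^{y_i}$ in the second. This gives $M=ABC$ over $\K$, where
$$A_{x,a}=\prod_i\alpha_{x_i,a_i},\qquad B_{a,b}=\Bigl(\prod_iP_{a_i}(T_i)Q_{b_i}(T_i)\,f\Bigr)(0),\qquad C_{b,y}=\prod_i\gamma_{y_i,b_i}.$$
If $a_i+b_i\ge d$, then $t^d-1$ divides $P_{a_i}Q_{b_i}$, and so $B_{a,b}=0$ because $T_i^d=I$. The three factors therefore vanish as in Lemma~\ref{lem-factor}. The rest of Section~\ref{sec-proof} applies unchanged and gives $M=L+S$ over $\K$, where $L$ has rank at most $8N^{1-2\eps'}$ and $S$ has at most $N^{1+\eps}$ nonzero entries.

To return to $\F$, choose an $\F$-linear map $\pi:\K\to\F$ with $\pi(1)=1$ and apply it to every entry. Then $M=\pi(L)+\pi(S)$, and $\pi(S)$ is zero wherever $S$ is. The columns of $L$ lie in a space of dimension at most $8\,d!\,N^{1-2\eps'}$ over $\F$, and hence so do those of $\pi(L)$. For large $m$ this bound is at most $N^{1-\eps'}$.
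\end{proof}

\begin{thebibliography}{BCC+17}

\bibitem[Alm21]{Alm21}
J.~Alman.
\newblock Kronecker products, low-depth circuits, and matrix rigidity.
\newblock In \emph{Proc.\ 53rd STOC}, 2021. arXiv:2102.11992.

\bibitem[AW17]{AW17}
J.~Alman and R.~Williams.
\newblock Probabilistic rank and matrix rigidity.
\newblock In \emph{Proc.\ 49th STOC}, pages 641--652, 2017.

\bibitem[BCC+17]{BCC17}
J.~Blasiak, T.~Church, H.~Cohn, J.~A. Grochow, E.~Naslund, W.~F. Sawin, and C.~Umans.
\newblock On cap sets and the group-theoretic approach to matrix multiplication.
\newblock \emph{Discrete Analysis}, 2017:3.

\bibitem[CLP17]{CLP17}
E.~Croot, V.~F. Lev, and P.~P. Pach.
\newblock Progression-free sets in $\Z_4^n$ are exponentially small.
\newblock \emph{Annals of Mathematics}, 185(1):331--337, 2017.

\bibitem[DE19]{DE19}
Z.~Dvir and B.~L. Edelman.
\newblock Matrix rigidity and the Croot-Lev-Pach lemma.
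\newblock \emph{Theory of Computing}, 15(8):1--7, 2019. arXiv:1708.01646.

\bibitem[DL20]{DL20}
Z.~Dvir and A.~Liu.
\newblock Fourier and circulant matrices are not rigid.
\newblock \emph{Theory of Computing}, 16:1--48, 2020. arXiv:1902.07334.

\bibitem[Hoe63]{Hoe63}
W.~Hoeffding.
\newblock Probability inequalities for sums of bounded random variables.
\newblock \emph{Journal of the American Statistical Association}, 58(301):13--30, 1963.

\bibitem[Kiv21]{Kiv21}
B.~Kivva.
\newblock Improved upper bounds for the rigidity of Kronecker products.
\newblock In \emph{Proc.\ 46th MFCS}, 2021. arXiv:2103.05631.

\bibitem[Ols69]{Ols69}
J.~E. Olson.
\newblock A combinatorial problem on finite abelian groups, I.
\newblock \emph{Journal of Number Theory}, 1:8--10, 1969.

\bibitem[Pet16]{Pet16}
F.~Petrov.
\newblock Combinatorial results implied by many zero divisors in a group ring.
\newblock arXiv:1606.03256, 2016.

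\bibitem[Val77]{Val77}
L.~G. Valiant.
\newblock Graph-theoretic arguments in low-level complexity.
\newblock In \emph{Proc.\ 6th MFCS}, pages 162--176, 1977.

\end{thebibliography}

\end{document}
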